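\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem \ref{thm:pos}}
\newtheorem*{theoremB}{Theorem \ref{thm:down}}
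\newtheorem*{theoremC}{Theorem \ref{thm:up}}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thepart}{\Roman{part}}
\begin{document}

\title[Howe's global duality conjecture]{The range of Howe's global duality conjecture for cusp forms on orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe conjectured that the tensor product of the local theta lifts of an automorphic representation is automorphic. We determine the dual pairs for which this is true of all cusp forms on orthogonal groups. For quadratic spaces of dimension $m\geq 3$ and symplectic or metaplectic groups of rank $n$, it holds over every number field if and only if $n\geq m-1$ or $3n\leq m-2$. For each remaining pair we give a counterexample over a real quadratic field.
\end{abstract}
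\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $F$ be a number field, $\A$ its ring of ad\`eles and $\psi$ a nontrivial character of $\A/F$. Let $V$ be a nondegenerate quadratic space over $F$ of dimension $m\geq 3$. We write $G_n$ for the symplectic group of rank $n$ if $m$ is even, and for its metaplectic double cover if $m$ is odd. The local Howe correspondence attaches to an irreducible representation $\sigma_v$ of $\Or(V_v)$ a representation $\theta_n(\sigma_v)$ of $G_n(F_v)$, which is zero or irreducible. If $\sigma\simeq\otimes'_v\sigma_v$ and no local lift vanishes, then we can form the \emph{abstract theta lift}
\[\theta_n(\sigma)=\otimes'_v\theta_n(\sigma_v).\]
As in \cite{BJ,La}, an irreducible representation is called automorphic if it is a subquotient of the space of automorphic forms.

The local duality conjecture of \cite{H1} is now a theorem (see \cite{H2,GT}). Howe proposed in the same article that duality should preserve automorphy. For cusp forms on orthogonal groups his proposal reads as follows.

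\begin{conjecture}[Howe]\label{conj}
If $\sigma$ is an irreducible cuspidal automorphic representation of $\Or(V,\A)$ and $\theta_n(\sigma_v)\neq 0$ for all $v$, then $\theta_n(\sigma)$ is automorphic.
\end{conjecture}

The conclusion holds whenever the theta integrals of $\sigma$ do not all vanish. This covers the stable range $n\geq m$, by the work of Rallis \cite{R2}, and Li \cite{Li3} has compared the automorphic multiplicities on the two sides for $n>m$. Outside the stable range the nonvanishing of theta integrals is governed by an $L$-function \cite{GQT,Y1}. The conjecture asserts more, because the abstract lift can be automorphic when every theta integral is zero. Waldspurger \cite{W} showed that this happens for $(m,n)=(3,1)$ when the central value vanishes and the root number is $1$.

The conjecture cannot hold without exception. Counterexamples for $(m,n)=(4,2)$ can be extracted from the theory of Saito--Kurokawa representations \cite{PS,Sc}, and for $m=2n+1\geq 5$ from the multiplicity formula of Gan and Ichino \cite{GI}. The problem is therefore to find the pairs $(m,n)$ for which it is true. We solve this problem.

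\begin{theorem}\label{thm:main}
Let $m\geq 3$ and $n\geq 1$. Conjecture \ref{conj} holds for every number field $F$ and every $V$ of dimension $m$ if and only if
\[n\geq m-1\qquad\text{or}\qquad 3n\leq m-2.\]
\end{theorem}

In particular, the bound $n\geq m$ of the stable range can be lowered by exactly one. Theorem \ref{thm:main} is the union of three statements.

\begin{theoremA}
If $n\geq m-1$ or $3n\leq m-2$, then Conjecture \ref{conj} is true.
\end{theoremA}

This part is deduced from known criteria for the nonvanishing of theta integrals. The argument for $3n\leq m-2$ follows the one that Bergeron, Millson and M{\oe}glin \cite{BMM} gave for cohomological representations. Their conclusion allows a twist by a quadratic character, which we have to exclude.

The main point of this paper is that every other pair admits a counterexample. Put
\[F_0=\Q\bigl(\sqrt{7\cdot 17\cdot 23\cdot 41}\bigr).\]

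\begin{theoremB}
If $\frac{m-1}{3}\leq n<\frac{m-1}{2}$, then Conjecture \ref{conj} fails over $F_0$. There is a counterexample for which $\theta_n(\sigma)$ is not nearly equivalent to any automorphic representation.
\end{theoremB}

\begin{theoremC}
If $\frac{m-1}{2}\leq n\leq m-2$, then Conjecture \ref{conj} fails over $F_0$. There is a counterexample for which $V$ is anisotropic and $\sigma$ is a quadratic character.
\end{theoremC}

Theorem \ref{thm:down} rests on the familiar fact that every Satake parameter of an adjoint lift from $\GL_2$ has the eigenvalue $1$. We place an adjoint lift inside the parameter of a CAP representation. The result is locally a theta lift at every place, but it is not one globally.

Theorem \ref{thm:up} requires a finer obstruction, since we must also prevent $\theta_n(\sigma)$ from being a subquotient of a space of Eisenstein series. Suppose that $\theta_n(\sigma)$ is automorphic. We lift its cuspidal support back to an orthogonal group $\Or(U)$. For $2n\geq m$ we give $V$ the signatures $(m,0)$ and $(m-2,2)$, whose Hasse invariants differ. The scalar $K$-types force the two real completions of $U$ to be isometric, while the finite completions retain the invariants of $V$. This violates Hilbert reciprocity.

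The technique of lifting in both directions, with a twist by the spinor norm in between, goes back to Waldspurger \cite{W}. It is used in higher rank by M{\oe}glin \cite{M1} and Yamana \cite{Y2}.

\begin{remark}
\begin{enumerate}
\item We do not treat the opposite implication, which starts from a cusp form on $G_n$. Nor do we determine the range for each field separately. Our proof of Theorem \ref{thm:up} uses two real places.
\item Proposition \ref{prop:param} and the multiplicity formulas quoted in Section \ref{sec:down} belong to the endoscopic classification \cite{A}, which we use as it is stated in the literature.
\end{enumerate}
\end{remark}

\section*{Notation}

We write $Q$ for the quadratic form of $V$, and $\langle a_1,\dots,a_m\rangle$ for the form $\sum a_ix_i^2$. Its discriminant is the square class of $(-1)^{m(m-1)/2}a_1\cdots a_m$. The quadratic character attached to $F(\sqrt a)$ is denoted by $\chi_a$, and the one attached to the discriminant of $V$ by $\chi_V$. For a quadratic character $\mu=\chi_a$ we put $N_\mu=\langle 1,-a\rangle$. The hyperbolic plane is $\Hyp$.

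The spinor norm $\sn$ sends the reflection $s_x$ in an anisotropic vector $x$ to $Q(x)$. A \emph{sign character} of $\Or(V,\A)$ is a product of the local characters $\det$ over a finite set of places of even cardinality.

The Weil representation $\omega_V$ of $\Or(V)\times G_n$ acts on the Schwartz space $\Sch(V^n)$. Representations of metaplectic groups are genuine. Their parabolic induction and their Satake parameters are defined by means of $\psi$. The Satake parameter $c(\pi_v)$ is regarded as the multiset of its eigenvalues in the standard representation of the dual group. We put
\[[b]=\{q_v^{(b-1)/2},q_v^{(b-3)/2},\dots,q_v^{(1-b)/2}\},\]
where $q_v$ is the order of the residue field, and we let $[0]$ be empty. The letters $\p,\q$ stand for finite places, and $S$ for a sufficiently large finite set of places.

\part{Automorphy of abstract theta lifts}

\section{Local theta correspondence}\label{sec:local}

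In this section $F$ is a local field of characteristic zero, and $V$ may have any dimension. For an irreducible representation $\sigma$ of $\Or(V)$ we let $\bn(\sigma)$ be the least $n$ such that $\sigma$ is a quotient of $\Sch(V^n)$. Then $\theta_n(\sigma)\neq0$ exactly when $n\geq\bn(\sigma)$. The trivial representation has $\bn=0$.

\begin{proposition}[Sun--Zhu \cite{SZ}]\label{prop:cons}
\begin{enumerate}
\item $\bn(\sigma)+\bn(\sigma\otimes\det)=\dim V$.
\item Let $F$ be nonarchimedean and $\pi$ an irreducible representation of $G_n$. Consider the two Witt towers with a given discriminant and the appropriate parity of dimension. The dimensions in which $\pi$ first occurs in these towers add up to $4n+4$.
\end{enumerate}
\end{proposition}

Let $F$ be nonarchimedean until Lemma \ref{lem:real}. The cuspidal support of an irreducible representation $\pi$ of $G_n$ consists of supercuspidal representations of general linear groups and one supercuspidal representation of some $G_r$. We put $\br(\pi)=r$.

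\begin{proposition}[Kudla \cite{K}]\label{prop:kudla}
Let $\sigma$ have cuspidal support $(\tau_1,\dots,\tau_t;\sigma^0)$, and assume that $\theta_n(\sigma)\neq0$. Then $\br(\theta_n(\sigma))=\bn(\sigma^0)$. If we omit the characters $\chi_V|\cdot|^s$ with $s\in\R$, then the general linear part of the cuspidal support of $\theta_n(\sigma)$ agrees with $(\tau_1\chi_V,\dots,\tau_t\chi_V)$, up to order and contragredients.
\end{proposition}

\begin{lemma}\label{lem:char}
Let $V$ have odd dimension, discriminant $e$ and Witt index $w$. Let $\chi$ be a nontrivial quadratic character of $F^\times$, and define a character $\eta$ of $\Or(V)$ by $\eta(s_x)=\chi(eQ(x))$. If $\sigma$ is $\eta$ or $\eta\det$, then $\bn(\sigma)=w+r$ and $\br(\theta_n(\sigma))=r$ for $n\geq w+r$, where $r$ is given by the table
\[\begin{array}{c|cc}
 & \eta & \eta\det\\ \hline
V\text{ split} & 0 & 1\\
V\text{ not split} & 2 & 1
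\end{array}\]
\end{lemma}

\begin{proof}
Assume first that $w=0$. If $V=\langle e\rangle$, then $\eta$ is trivial and the claim is clear.

Let $V$ be anisotropic of dimension $3$. A character of the compact group $\Or(V)$ occurs in $\Sch(V)$ only if it is trivial on the stabilizer of some vector $x$. The spinor norm is surjective on $\SO(V)$, so neither $\eta$ nor $\eta\det$ is trivial. Suppose that $\eta$ is trivial on $\Or(x^\perp)$ for some $x\neq0$. Write $x^\perp=\langle c,-c\delta\rangle$. Then $\chi(ecz)=1$ for every norm $z$ from $F(\sqrt\delta)$. Hence $\chi=\chi_\delta$ and $ec$ is a norm, so that $x^\perp\simeq\langle e,-e\delta\rangle$. A comparison of discriminants gives $V\simeq\langle e\delta,e,-e\delta\rangle$, which is isotropic. This contradiction shows that $\bn(\eta)\geq2$. Since $\bn(\eta\det)\geq1$, Proposition \ref{prop:cons}(1) gives the second row.

In general, the cuspidal support of $\sigma$ consists of $w$ characters $\chi|\cdot|^s$ with $s\in\R$ and the restriction of $\sigma$ to the orthogonal group of the anisotropic kernel. Proposition \ref{prop:kudla} gives the value of $\br$ and the inequality $\bn(\sigma)\geq w+r$. The lower bounds for $\eta$ and $\eta\det$ add up to $\dim V$. Both are therefore attained.
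\end{proof}

For $a\in F^\times$ we call $V$ \emph{$a$-unramified} if $(V,a^{-1}Q)$ contains an even self-dual lattice $L$. If $\dim V$ is odd, then this forces the residual characteristic to be odd. Let $\mathfrak c$ be the largest fractional ideal on which $x\mapsto\psi(ax)$ is trivial. Let $K_n(a)$ be the hyperspecial subgroup of symplectic matrices $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ such that $A,D$ are integral and $B,C$ have entries in $\mathfrak c,\mathfrak c^{-1}$ respectively. In the metaplectic case we identify it with its standard lift. It fixes the characteristic function of $L^n$.

\begin{proposition}[\cite{H1,MVW,R1,KR1}]\label{prop:unr}
Let $V$ be $a$-unramified of dimension $m$, and let $\sigma$ have a nonzero $\Or(L)$-fixed vector.
\begin{enumerate}
\item Assume that the residual characteristic is odd. Then $\theta_n(\sigma)\neq0$ if $2n\geq m-1$. Whenever $\theta_n(\sigma)$ is nonzero, it is $K_n(a)$-spherical, and
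\begin{align*}
\chi_V\,c(\theta_n(\sigma))&=c(\sigma)\cup[2n+1-m] &&\text{if } 2n+1\geq m,\\
c(\sigma)&=\chi_V\,c(\theta_n(\sigma))\cup[m-1-2n] &&\text{if } 2n+1\leq m.
\end{align*}
\item In any residual characteristic, if $V=\Hyp^{m/2}$ and $n+2\leq m\leq 2n$, then the lift of the trivial representation to $G_n$ is $K_n(a)$-spherical.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:tower}
Let $\pi$ be an irreducible $K_n(a)$-spherical representation of $G_n$. Suppose that $\pi$ is a quotient of $\omega_U$ with $\dim U\leq 2n+1$. If $U'$ is an $a$-unramified space with the same dimension and discriminant as $U$, then $U\simeq U'$.
\end{lemma}

\begin{proof}
Let $U''$ be the space of dimension $2n+1$ or $2n+2$ in the tower of $U'$. Its Siegel--Weil sections on the doubled group, at $s=0$ or $s=\frac12$, include the spherical section. The doubling zeta integral divided by the standard $L$-factor is entire \cite{Y1}. On spherical data this quotient is the inverse of a product of abelian $L$-factors which are finite for $s\geq 0$. It thus defines a nonzero functional on those sections, so $\pi$ is a quotient of $\omega_{U''}$. By Proposition \ref{prop:cons}(2), $\pi$ does not occur in the other tower below dimension $2n+2$.
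\end{proof}

\begin{lemma}\label{lem:real}
Let $F=\R$ and $\psi(x)=e^{2\pi\sqrt{-1}x}$. Let $U$ have signature $(p,q)$.
\begin{enumerate}
\item The lift of the trivial representation of $\Or(U)$ to $G_n$ contains the $K$-type $\det^{(p-q)/2}$.
\item If an irreducible quotient of $\omega_U|_{G_n}$ contains the $K$-type $\det^\kappa$ with $\kappa>\frac{p-q}{2}$, then $p\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is the correspondence of $K$-types of lowest degree \cite{H2}, applied to the Gaussian. As a representation of the cover of $\Un(n)$, the Fock space is a sum of products $\det^{(p-q)/2}\otimes\lambda\otimes\nu^\vee$. Here $\lambda$ and $\nu$ are polynomial representations whose Young diagrams have at most $p$ and $q$ rows. Such a product contains $\det^\kappa$ only if $\lambda\simeq\nu\otimes\det^{\kappa-(p-q)/2}$. If the exponent is positive, then $\lambda$ has $n$ rows.
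\end{proof}

\section{Arthur parameters and global theta correspondence}\label{sec:global}

Now let $F$ be a number field. Cuspidal representations are assumed to be irreducible. For a cuspidal representation $\tau$ of a general linear group, the \emph{block} $\tau[b]$ of \emph{length} $b$ is the isobaric sum
\[\tau|\cdot|^{(b-1)/2}\boxplus\tau|\cdot|^{(b-3)/2}\boxplus\cdots\boxplus\tau|\cdot|^{(1-b)/2}.\]
We shall use three results of Jacquet and Shalika \cite{JS1,JS2}. The cuspidal constituents of an isobaric sum are determined by almost all of its Satake parameters. If $\tau$ is unitary, then the eigenvalues $\alpha$ of $c(\tau_v)$ satisfy $q_v^{-1/2}<|\alpha|<q_v^{1/2}$. Finally, $L^S(s,\tau)$ then has no zero with $\Re s\geq1$.

\begin{proposition}[\cite{A,GI,CZ,Is}]\label{prop:param}
Almost all Satake parameters of a cuspidal representation of $\Or(V,\A)$ or $G_n(\A)$ are those of a unique sum
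\[\Psi=\tau_1[b_1]\boxplus\cdots\boxplus\tau_t[b_t]\]
of distinct blocks. Each $\tau_i$ is unitary and self-dual. It is of orthogonal type if $b_i\not\equiv m\pmod 2$, and of symplectic type otherwise.
\end{proposition}

We call $\Psi$ the parameter of the representation. For $\Or(V)$ its degree is $m$ or $m-1$, whichever is even.

\begin{proposition}[Langlands \cite{La}]\label{prop:lang}
If $\Pi$ is an automorphic representation of $G_n(\A)$, then there are cuspidal representations $\rho_1,\dots,\rho_t$ of general linear groups and $\pi$ of some $G_j(\A)$ such that, for every $v$, $\Pi_v$ is a subquotient of the representation induced from $\rho_{1,v}\boxtimes\cdots\boxtimes\rho_{t,v}\boxtimes\pi_v$.
\end{proposition}

The proof only uses that an automorphic form is determined by the cuspidal components of its constant terms. It applies to covering groups by \cite[I.3]{MW}.

We write $\Theta_n(\sigma)$ and $\Theta_U(\pi)$ for the spaces spanned by the global theta integrals of cuspidal representations $\sigma$ of $\Or(V,\A)$ and $\pi$ of $G_n(\A)$.

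\begin{proposition}\label{prop:theta}
\begin{enumerate}
\item {\rm(\cite{R2,KR2})} If $\Theta_n(\sigma)\neq0$, then $\theta_n(\sigma)$ is a quotient of $\Theta_n(\sigma)$, and $\Theta_{n+1}(\sigma)\neq0$. One has $\Theta_m(\sigma)\neq0$. In either direction, the first nonzero lift in a tower is cuspidal and is isomorphic to the abstract lift.
\item {\rm(\cite{GQT,Y1})} Let $2n\geq m$. If all $\theta_n(\sigma_v)$ are nonzero and $L^S(s,\sigma)$ is holomorphic and nonzero at $s=n+1-\frac m2$, then $\Theta_n(\sigma)\neq0$.
\item {\rm(\cite{M2,GJS})} Let $\chi^2=1$. If $L^S(s,\sigma\times\chi)$ has a pole at $s=\frac m2-j\geq1$, then $\Theta_j(\sigma\otimes(\chi\circ\sn)\epsilon)\neq0$ for some sign character $\epsilon$.
\item {\rm(\cite{KR2,Y1})} Let $\mu^2=1$ and $u\equiv m\pmod 2$. If $L^S(s,\pi\times\mu)$ has a pole at $s=n+1-\frac u2\geq1$, then $\Theta_U(\pi)\neq0$ for some $U$ with $\dim U=u$ and $\chi_U=\mu$.
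\item {\rm(\cite{Li2})} A nonzero cusp form on $G_n$ has a nonzero Fourier coefficient of rank $n$. Consequently $\Theta_U(\pi)=0$ if $\dim U<n$.
\end{enumerate}
\end{proposition}

The criterion (2) needs no hypothesis at the real places, because the lift starts from the orthogonal group.

\begin{lemma}\label{lem:block}
Let $\Psi=\boxplus_i\tau_i[b_i]$ be as in Proposition \ref{prop:param}, and let $\mu^2=1$.
\begin{enumerate}
\item If $\mu[c]$ is a block of maximal length in $\Psi$, then $L^S(s,\Psi\times\mu)$ has a pole at $s=\frac{c+1}{2}$.
\item Let $k\geq1$. Suppose that almost all Satake parameters of $\Psi\otimes\mu$ contain $[k]$. Let $\rho$ be the isobaric sum of those $\tau_i\otimes\mu$ for which $b_i\geq k$ and $b_i\equiv k\pmod2$. Then $1\in c(\rho_v)$ for almost all $v$. In particular, $b_i\geq k$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $s=\frac{c+1}{2}$ every factor of $L^S(s,\Psi\times\mu)$ is evaluated at a real point $\geq1$. One of them is the partial zeta function at $1$. This proves (1). In (2) we have $q_v^{(k-1)/2}=\alpha q_v^{h}$ for some $i$, some $\alpha\in c(\tau_{i,v}\otimes\mu_v)$ and some $q_v^h\in[b_i]$. The bound on $|\alpha|$ forces $\alpha=1$ and $h=\frac{k-1}{2}$.
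\end{proof}

\section{The two ranges of validity}\label{sec:pos}

\begin{theorem}\label{thm:pos}
Assume that $n\geq m-1$ or $3n\leq m-2$. If $\sigma$ is a cuspidal representation of $\Or(V,\A)$ whose local lifts to $G_n$ are all nonzero, then $\Theta_n(\sigma)\neq0$. In particular, $\theta_n(\sigma)$ is automorphic.
\end{theorem}

\begin{proof}
Let $\Psi$ be the parameter of $\sigma$. The case $n\geq m$ is contained in Proposition \ref{prop:theta}(1).

Let $n=m-1$. Every block of $\Psi$ has length at most $m-1$. Unless $1[m-1]$ is a block, $L^S(s,\sigma)$ is holomorphic and nonzero at $s=\frac m2$, and Proposition \ref{prop:theta}(2) applies. If $1[m-1]$ is a block, then $\sigma$ is a sign character, by Proposition \ref{prop:theta}(3) with $j=0$. Since $\bn(\det)=m$, the local hypothesis makes $\sigma$ trivial, and so $\Theta_0(\sigma)\neq0$.

Now let $3n\leq m-2$. Put $k=m-1-2n$. Then $k\geq2$ and
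\begin{equation}\label{eq:3k}
3k>m.
\end{equation}
By Proposition \ref{prop:unr}(1), Lemma \ref{lem:block}(2) applies with $\mu=1$. The resulting representation $\rho$ has degree at most $2$ by (\ref{eq:3k}). If the degree is $1$, then $\rho$ is trivial. If it is $2$, then $\rho$ has the Satake parameters of $1\boxplus\omega_\rho$, where $\omega_\rho$ is its central character. In both cases $\Psi$ has a block $1[b]$ with $b\geq k$. Take $b$ maximal.

We claim that no block of $\Psi$ is longer than $b$. Otherwise let $\chi[c]$ be a block of maximal length $c>b$. Since $2c+b>m$, the representation $\chi$ is a quadratic character. Thus $c\equiv b\pmod2$ and $c\geq b+2$. Put $j=\frac{m-1-c}{2}$, which is positive. By Lemma \ref{lem:block}(1) and Proposition \ref{prop:theta}(3) we have
\[\pi=\Theta_j(\sigma\otimes(\chi\circ\sn)\epsilon)\neq0\]
for some sign character $\epsilon$. An earlier lift would produce a block longer than $c$, by Lemma \ref{lem:block}(2). So $\pi$ is cuspidal.

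The parameter of $\pi$, twisted by $\chi\chi_V$, is obtained from $\Psi$ by deleting $\chi[c]$. Its blocks other than $1[b]$ have total degree at most $m-b-c<k$. Hence $L^S(s,\pi\times\chi\chi_V)$ has a pole at $s=\frac{b+1}{2}$. Parts (4) and (5) of Proposition \ref{prop:theta} give $2j+1-b\geq j$. It follows that
\[m-1=2j+c\geq(2b-2)+(b+2)\geq3k,\]
which contradicts (\ref{eq:3k}). The claim is proved.

Lemma \ref{lem:block}(1) and Proposition \ref{prop:theta}(3) now give a sign character $\epsilon$ such that $\sigma\otimes\epsilon$ has a nonzero lift to $G_{(m-1-b)/2}$. Hence $\Theta_n(\sigma\otimes\epsilon)\neq0$. If $\epsilon_v=\det$ for some $v$, then
\[\bn(\sigma_v)+\bn(\sigma_v\otimes\det)\leq2n<m,\]
contrary to Proposition \ref{prop:cons}(1). Thus $\epsilon=1$.
\end{proof}

\part{Abstract theta lifts which are not automorphic}

\section{CAP representations of definite orthogonal groups}\label{sec:down}

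From now on $F=F_0$. We denote its real places by $v_1,v_2$, and we take for $\psi$ the standard character, so that $\psi_{v_i}(x)=e^{2\pi\sqrt{-1}x}$. The discriminant of $F$ is the product of the prime discriminants $-7,17,-23,41$, each of which is $1$ modulo $8$. By genus theory,\[\chi_{17},\quad\chi_{41},\quad\chi_{-7}\]
are independent quadratic characters of $\A^\times/F^\times$. They are unramified at every finite place and trivial at the dyadic places.

We define a quasi-split space $V^*$ of dimension $m$ as follows.
\begin{itemize}
\item If $m$ is odd, put $e=(-1)^{(m-1)/2}$ and $V^*=\langle e\rangle\oplus\Hyp^{(m-1)/2}$.
\item If $m$ is even, put $V^*=N_\omega\oplus\Hyp^{(m-2)/2}$, where $\omega=\chi_{41}$ if $4\mid m$ and $\omega=\chi_{-7}$ otherwise.
\end{itemize}
This space is defined over $\Q$ and has positive determinant. We shall modify it by means of the Hasse--Minkowski theorem. A family of local spaces with the dimension and discriminant of $V^*$ comes from a global space if and only if its Hasse invariants differ from those of $V^*$ at a finite even number of places.

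\begin{theorem}\label{thm:down}
Let $\frac{m-1}{3}\leq n<\frac{m-1}{2}$. There are a totally definite space $V$ of dimension $m$ over $F_0$ and a cuspidal representation $\sigma$ of $\Or(V,\A)$ such that all $\theta_n(\sigma_v)$ are nonzero and $\theta_n(\sigma)$ is not nearly equivalent to an automorphic representation.
\end{theorem}

We first define $V$ and $\sigma$. Let $V$ be positive definite at $v_1$ and $v_2$ and isometric to $V^*$ at every finite place. It exists because we make the same change at the two real places. Put $k=m-1-2n$, so that $k\geq1$ and $3k\leq m-1$.

The symbols $\tau,\tau_i,\tau_i'$ will denote the base changes to $F$ of cuspidal representations of $\PGL_2$ over $\Q$ generated by holomorphic eigenforms of level one and distinct weights. They are cuspidal and not dihedral. They are unramified at all finite places, and tempered by Deligne's theorem. The lifts $\Ad\tau$ to $\GL_3$ and $\tau_i\boxtimes\tau_i'$ to $\GL_4$ are cuspidal of orthogonal type \cite{GeJ,Ram}. If $m$ is odd, put
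\[\Psi=(\Ad\tau)[k]\boxplus\tau_1\boxplus\cdots\boxplus\tau_t,\qquad 2t=m-1-3k.\]
If $m$ is even, then $m-3k$ is odd, and we put
\[\Psi=(\Ad\tau)[k]\boxplus\rho_0\boxplus(\tau_1\boxtimes\tau_1')\boxplus\cdots\boxplus(\tau_t\boxtimes\tau_t').\]
Here $\rho_0=\omega$ if $m-3k=4t+1$, and $\rho_0=\Ad\tau_0\otimes\omega$ if $m-3k=4t+3$. In both cases $\Psi$ is a discrete parameter for $\SO(V)$, and $\Psi_{v_1}=\Psi_{v_2}$.

Choose the weights large and far apart. Then the infinitesimal character of $\Psi_{v_i}$ is regular and algebraic. It consists of $n$ distinct large entries followed by $\frac{k-1}{2},\frac{k-3}{2},\dots$. Since $\frac{k-1}{2}=\frac m2-n-1$, it is the infinitesimal character of a representation $\sigma_\infty$ of the compact group $\Or(m)$ whose Young diagram has at most $n$ rows. Put $\sigma_{v_1}=\sigma_{v_2}=\sigma_\infty$.

For each $\p$ choose a maximal lattice $L_\p\subset V_\p$ on which $Q$ is integral, in such a way that almost all of these come from one global lattice. Let $\sigma_\p$ be the irreducible $\Or(L_\p)$-spherical representation with Satake parameter $c(\Psi_\p)$. Put $\sigma=\otimes_v'\sigma_v$.

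\begin{lemma}\label{lem:loclift}
Every $\sigma_v$ is unitary and satisfies $\theta_n(\sigma_v)\neq0$.
\end{lemma}

\begin{proof}
At the real places this follows from \cite{KV}.

Fix $\p$. Since $c(\Ad\tau_\p)=\{\alpha,1,\alpha^{-1}\}$, we have
\[c(\Psi_\p)=c(\rho)\cup c(\rho^\vee)\cup c_0.\]
Here $\rho$ is the representation of $\GL_n(F_\p)$ induced from a unitary unramified character of $\GL_k\times\GL_1^{n-k}$. The multiset $c_0$ is $[k]$ if $m$ is odd, and $[k]\cup c(\omega_\p)$ if $m$ is even. Write $V_\p=\Hyp^n\oplus V'$. Then $c_0$ is the Satake parameter of the trivial representation of $\Or(V')$.

Let $P$ be the stabilizer of a totally isotropic subspace with basis $x=(x_1,\dots,x_n)$. The representation $\sigma_\p$ is a direct summand of the unitary representation $I=\Ind_P^{\Or(V_\p)}(\rho\boxtimes1)$. Fix $0\neq\xi\in\rho$. For $\phi\in\Sch(V_\p^n)$ put
\[f_\phi(g)=\int_{\GL_n(F_\p)}\phi(g^{-1}xa)\,|\det a|^{(m-n-1)/2}\rho(a)\xi\,da\]
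(cf. \cite{R1,Y2}). This is a Godement--Jacquet integral at $s=\frac{k+1}{2}$, defined by analytic continuation. It is holomorphic there, because the poles of $L(s,\rho)$ have real part at most $\frac{k-1}{2}$.

The map $\phi\mapsto f_\phi$ is an $\Or(V_\p)$-homomorphism into $I$. The orbit of $x$ is locally closed, so each compactly supported smooth function on it extends to an element of $\Sch(V_\p^n)$. These functions already map onto $I$, since $\rho$ is irreducible. Thus $\sigma_\p$ is a quotient of $\Sch(V_\p^n)$.
\end{proof}

\begin{lemma}\label{lem:aut}
The representation $\sigma$ is cuspidal.
\end{lemma}

\begin{proof}
Since $V$ is anisotropic, all automorphic forms on $\Or(V,\A)$ are cuspidal. We use Arthur's multiplicity formula. It states that a tensor product of members of the local packets of a discrete parameter $\Psi$ occurs in the discrete spectrum if the product of their characters on the component group equals the sign character $\varepsilon_\Psi$. It is proved for split symplectic groups in \cite[Theorem 1.5.2]{A}. Ta\"\i bi \cite{T} has proved it for totally definite special orthogonal groups which are quasi-split at all finite places.

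For $\SO(V)$ we normalize the characters by the inner twist from $V^*$ and by a Whittaker datum defined over $\Q$. Each real packet consists of the restriction of $\sigma_\infty$. The two real characters are equal, so their product is trivial. Each finite packet has an unramified member whose character is trivial.

The character $\varepsilon_\Psi$ is formed from the root numbers of pairs of blocks whose lengths have opposite parity. There is no such pair if $m$ is even. If $m$ is odd, then the relevant numbers are $\varepsilon(\frac12,\Ad\tau\times\tau_i)$. Their finite factors are $1$, and their two real factors are equal signs. Thus $\varepsilon_\Psi=1$. We obtain an automorphic representation $\sigma^0$ of $\SO(V,\A)$ with parameter $\Psi$.

If $m$ is odd, then $\sigma^0$ is the restriction of $\sigma$. The element $-1\in\Or(V,F)$ acts trivially on $\sigma$. Since $\Or(V)=\SO(V)\times\{\pm1\}$, the lemma follows.

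Let $m$ be even. We have to show that our particular extension to $\Or(V,\A)$ is automorphic, and for this we use the method of \cite{GI,CZ}. Fix $R>m$. By \cite{Li3}, an irreducible unitary representation $\sigma'$ of $\Or(V,\A)$ is automorphic if and only if $\theta_R(\sigma')$ occurs in the discrete spectrum of $G_R$; this uses that $V$ is anisotropic.

Take an automorphic $\sigma'$ whose restriction contains $\sigma^0$. After twisting by a sign character we may assume that $\sigma'_{v_1}=\sigma_\infty$. The parameter of $\theta_R(\sigma')$ is
\[\Psi'=\omega\otimes(\Psi\boxplus1[2R+1-m]).\]
Therefore $\theta_R(\sigma_\infty)$ lies in the packet of $\Psi'_{v_1}=\Psi'_{v_2}$.

In the stable range, $\theta_R(\sigma_\p)$ is obtained by integrating matrix coefficients \cite{Li1}. On the spherical vectors this integral is an unramified doubling integral, which is nonzero. Hence $\theta_R(\sigma_\p)$ is $K_R(1)$-spherical for every $\p$, and its Satake parameter is $c(\Psi'_\p)$ by \cite{R1}. The group $K_R(1)$ is the hyperspecial subgroup adapted to the Whittaker datum defined by $\psi_\p$. So $\theta_R(\sigma_\p)$ lies in the packet of $\Psi'_\p$ and has trivial character.

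All blocks of $\Psi'$ have odd length, so $\varepsilon_{\Psi'}=1$. The two real characters cancel again. Thus $\theta_R(\sigma)$ occurs in the discrete spectrum, and $\sigma$ is automorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:down}]
In view of Lemmas \ref{lem:loclift} and \ref{lem:aut}, only the last assertion remains. Suppose that $\theta_n(\sigma)$ is nearly equivalent to an automorphic representation. By Propositions \ref{prop:param} and \ref{prop:lang}, almost all of its Satake parameters are those of an isobaric representation $\Phi$. Proposition \ref{prop:unr}(1) gives
\[\Psi\simeq(\Phi\otimes\chi_V)\boxplus1[k].\]
Thus $|\cdot|^{(k-1)/2}$ is a cuspidal constituent of $\Psi$. But the only possible constituent of $\Psi$ of degree one is the nontrivial quadratic character $\omega$.
\end{proof}

\section{Spinor characters and Hasse invariants}\label{sec:up}

We keep $F$, $\psi$, $V^*$, $e$ and $\omega$ as in Section \ref{sec:down}. The following lemma describes every cuspidal datum which could support the lift of a spinor character.

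\begin{lemma}\label{lem:support}
Let $\chi$ be a nontrivial quadratic character of $\A^\times/F^\times$. If $m$ is even, assume that $\chi_V\notin\{1,\chi\}$. Let $\sigma$ be an automorphic character of $\Or(V,\A)$ which agrees with $\chi\circ\sn$ on $\SO(V,\A)$. Suppose that $l=2n+1-m\geq0$ and that $\Pi=\theta_n(\sigma)$ is nonzero and automorphic. Take a cuspidal representation $\pi$ of $G_j(\A)$ as in Proposition \ref{prop:lang}.
\begin{enumerate}
\item One has $\br(\pi_\p)=\br(\Pi_\p)$. If $\Pi_\p$ is $K_n(a)$-spherical, then $\pi_\p$ is $K_j(a)$-spherical. If $v$ is real and $\Pi_v$ contains the $K$-type $\det^\kappa$, then so does $\pi_v$.
\item If $m$ is even, then $j\geq1$.
\item If $j\geq1$, then there is a quadratic space $U$ over $F$ such that $\Theta_U(\pi)$ is nonzero and cuspidal, and
\[1\leq\dim U\leq\min(l,j)+1,\qquad\chi_U\in\{\chi_V,\chi\chi_V\}.\]
If $l=0$, then $\chi_U=\chi\chi_V$.
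\item If $j\geq1$ and $m$ is odd, then $\Theta_U(\pi)$ is a character which agrees with $\chi\circ\sn$ on $\SO(U,\A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the uniqueness of cuspidal support, the Iwasawa decomposition and Frobenius reciprocity.

By Proposition \ref{prop:unr}(1), almost all Satake parameters of $\Pi$ are those of
\[\Phi=\begin{cases}
(\chi\chi_V)[m-1]\boxplus\chi_V[l]&\text{if $m$ is odd,}\\
(\chi\chi_V)[m-1]\boxplus\chi_V[l]\boxplus\chi&\text{if $m$ is even.}
\end{cases}\]
The cuspidal constituents of $\Phi$ are pairwise distinct. The parameter $\Psi'$ of $\pi$ satisfies
\[\Phi\simeq\Psi'\boxplus\rho_1\boxplus\rho_1^\vee\boxplus\cdots\boxplus\rho_t\boxplus\rho_t^\vee.\]
Two blocks with the same character would share a constituent, so $\Psi'$ has at most one block for each quadratic character. Moreover, every self-dual constituent of $\Phi$ belongs to $\Psi'$. Therefore
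\[\Psi'=\begin{cases}
(\chi\chi_V)[b']\boxplus\chi_V[l']&\text{if $m$ is odd,}\\
(\chi\chi_V)[b']\boxplus\chi_V[l']\boxplus\chi&\text{if $m$ is even,}
\end{cases}\]
where $0\leq b'\leq m-1$, $0\leq l'\leq l$ and $b'\equiv l'\equiv m-1\pmod2$. In both cases $2j=b'+l'$. This proves (2).

Let $j\geq1$. Put $c=\max(b',l')$ and $d=\min(b',l')$, so that $d\leq\min(l,j)$. Choose $\mu\in\{\chi_V,\chi\chi_V\}$ such that $\mu[c]$ is a block of $\Psi'$. Lemma \ref{lem:block}(1) and Proposition \ref{prop:theta}(4) give a space $U$ with
\[\dim U=2j+1-c=d+1,\qquad\chi_U=\mu,\qquad\Theta_U(\pi)\neq0.\]
By Lemma \ref{lem:block}(2) this is the first nonzero lift in the tower of $U$. We have proved (3).

Let $m$ be odd. The parameter of $\Theta_U(\pi)$ is $\chi[d]$. There is nothing to prove if $d=0$. If $d\geq2$, then $\SO(U_\p)$ acts by $\chi_\p\circ\sn$ for almost all $\p$. By strong approximation, the forms in $\Theta_U(\pi)$ are invariant under the adelic spin group. Hence $\SO(U,\A)$ acts by $\chi'\circ\sn$ for a quadratic Hecke character $\chi'$, which must be $\chi$.
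\end{proof}

\begin{lemma}\label{lem:sign}
In Lemma \ref{lem:support}, suppose that $j\geq1$ and $n\leq m-2$. Suppose also that $\chi_{v_1}=\chi_{v_2}=1$, that $\sigma_{v_1}$ and $\sigma_{v_2}$ are trivial, and that $V$ has signature $(m,0)$ at $v_1$ and $(m-2,2)$ at $v_2$. Then $U_{v_1}\simeq U_{v_2}$.
\end{lemma}

\begin{proof}
Let $v$ be a real place and $(p,q)$ the signature of $U_v$. By Lemmas \ref{lem:real}(1) and \ref{lem:support}(1), $\pi_v$ contains a $K$-type $\det^\kappa$ with $\kappa\geq\frac m2-2$. Since $l\leq m-3$, we have
\[p+q\leq m-2,\qquad p+q\leq j+1.\]
If $q\geq2$, then $\frac{p-q}{2}\leq\frac m2-3<\kappa$ and $p<j$. This contradicts Lemma \ref{lem:real}(2). Hence $q\leq1$. The value of $q$ is now determined by the sign of the discriminant of $U$, which is the same at $v_1$ and $v_2$.
\end{proof}

\begin{theorem}\label{thm:up}
Let $\frac{m-1}{2}\leq n\leq m-2$. There are an anisotropic space $V$ of dimension $m$ over $F_0$ and an automorphic quadratic character $\sigma$ of $\Or(V,\A)$ such that all $\theta_n(\sigma_v)$ are nonzero and $\theta_n(\sigma)$ is not automorphic.
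\end{theorem}

\begin{proof}
We distinguish three cases. In each of them $V$ is definite at $v_1$, so its automorphic characters are cuspidal. We put $\Pi=\theta_n(\sigma)$.

\medskip
\emph{Case 1: $m$ is even.} Put $\chi=\chi_{17}$. Choose a place $\q$ of odd residual characteristic with $\chi_\q=1$ and $\omega_\q\neq1$. Let $a_\q$ be a uniformizer at $\q$, and put $a_\p=1$ for $\p\neq\q$. Scaling $V^*_\q$ by $a_\q$ changes its Hasse invariant. The signatures $(m,0)$ and $(m-2,2)$ have opposite Hasse invariants. Hence there is a space $V$ which has these signatures at $v_1,v_2$ and satisfies $V_\p\simeq a_\p V_\p^*$ for every $\p$. Each $V_\p$ is $a_\p$-unramified.

Put $\sigma=\chi\circ\sn$. It is trivial at the real places, at the dyadic places and at $\q$. At the other places it is trivial on the stabilizer of a self-dual lattice. Proposition \ref{prop:unr} shows that $\Pi\neq0$ and that $\Pi_\p$ is $K_n(a_\p)$-spherical for every $\p$.

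Suppose that $\Pi$ is automorphic. Take $\pi$ and $U$ as in Lemma \ref{lem:support}. Put
\[\mu=\chi_U\in\{\omega,\chi\omega\},\qquad U^*=N_\mu\oplus\Hyp^{(\dim U-2)/2}.\]
Lemmas \ref{lem:support}(1) and \ref{lem:tower} give $U_\p\simeq a_\p U_\p^*$ for every $\p$. Both possible characters $\mu$ are nontrivial at $\q$. Thus $\q$ is the only finite place at which the Hasse invariants of $U$ and $U^*$ differ. On the other hand, $U_{v_1}\simeq U_{v_2}$ by Lemma \ref{lem:sign}, and $U^*_{v_1}\simeq U^*_{v_2}$. So the invariants differ at an odd number of places, contrary to Hilbert reciprocity.

\medskip
\emph{Case 2: $m$ is odd and $n\geq\frac{m+1}{2}$.} Choose a quadratic character $\chi$ which is trivial at the real places and nontrivial at all dyadic places. Fix a finite place $\q$ with $\chi_\q\neq1$. There is a space $V$ of discriminant $e$ which has signatures $(m,0)$ and $(m-2,2)$, is not split at $\q$, and is split at all other finite places. Define an automorphic character $\sigma$ by
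\[\sigma_v(s_x)=\chi_v(eQ(x)).\]
If $\chi_v=1$, then $\sigma_v$ is trivial. If $\chi_\p\neq1$, then Lemma \ref{lem:char} gives $\bn(\sigma_\p)\leq\frac{m+1}{2}$ and
\[\br(\Pi_\p)=\begin{cases}0&\text{if }\p\neq\q,\\2&\text{if }\p=\q.\end{cases}\]
In particular, $\Pi\neq0$.

Suppose that $\Pi$ is automorphic. Then $j\geq\br(\Pi_\q)=2$, so Lemma \ref{lem:support} provides a space $U$. We determine its finite completions.
\begin{itemize}
\item Let $\chi_\p=1$. Then $\p$ is not dyadic and $\Pi_\p$ is $K_n(1)$-spherical. By Lemmas \ref{lem:support}(1) and \ref{lem:tower}, $U_\p$ is split.
\item Let $\chi_\p\neq1$. By Lemma \ref{lem:support}(4), $\pi_\p$ is the lift of one of the two characters of $\Or(U_\p)$ considered in Lemma \ref{lem:char}. The value $0$ appears only in the first row of the table, and the value $2$ only in the second. Since $\br(\pi_\p)=\br(\Pi_\p)$, the space $U_\p$ is split if and only if $\p\neq\q$.
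\end{itemize}
Let $U^*$ be the split space over $F$ with the dimension and discriminant of $U$. Its Hasse invariants differ from those of $U$ at exactly one finite place. We have $U^*_{v_1}\simeq U^*_{v_2}$, and $U_{v_1}\simeq U_{v_2}$ by Lemma \ref{lem:sign}. This again contradicts Hilbert reciprocity.

\medskip
\emph{Case 3: $m=2n+1$.} Put $\chi=\chi_{-3e}$, and choose two finite places $\q_1,\q_2$ at which $\chi$ is nontrivial. Let $V$ be the totally positive definite space of discriminant $e$ whose nonsplit finite places are $\q_1$ and $\q_2$. Let $\sigma$ be the product of the character $s_x\mapsto\chi(eQ(x))$ and the sign character attached to $\{\q_1,\q_2\}$.

Since $-3e$ and $e$ have opposite signs, $\sigma$ is trivial at the real places. Lemma \ref{lem:char} gives $\bn(\sigma_\p)=n$ whenever $\chi_\p\neq1$, and $\br(\Pi_{\q_1})=1$. At the remaining places $\sigma_\p$ is trivial. Thus $\Pi\neq0$.

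If $\Pi$ is automorphic, then $j\geq1$. Lemma \ref{lem:support}(3) with $l=0$ shows that $\pi$ lifts to the line $U=\langle-3\rangle$, whose signature is $(0,1)$. But $\pi_{v_1}$ contains the $K$-type $\det^{m/2}$. This contradicts Lemma \ref{lem:real}(2).
\end{proof}

The ranges in Theorems \ref{thm:pos}, \ref{thm:down} and \ref{thm:up} exhaust the pairs $(m,n)$ with $m\geq3$ and $n\geq1$. This completes the proof of Theorem \ref{thm:main}.

\end{document}
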